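# A short proof of the Exel–Pitts theorem on weak Cartan inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel and Pitts proved that the separable weak Cartan inclusions are exactly the inclusions $C_0(G^{(0)})\subseteq C^*_{\rm ess}(G,L)$ of second countable, topologically free, possibly non-Hausdorff twisted étale groupoids. We give a short proof that uses only textbook C\*-algebra theory. The Stone–Weierstrass theorem turns smoothness of normalizers into topological freeness of the Weyl groupoid. The isomorphism is then obtained by writing down its graph.

## 1. The theorem

### Inclusions

Throughout, $A=C_0(X)$ is an abelian C\*-subalgebra of $B$ containing an approximate unit of $B$. Ideals are closed and two-sided unless stated otherwise.

A *normalizer* is an element $n\in B$ with $n^*An\cup nAn^*\subseteq A$. We always assume that the inclusion is *regular*, meaning that the normalizers span a dense subspace of $B$. A $*$-semigroup $N$ of normalizers is *generating* if $NA$ spans a dense subspace of $B$.

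For $x\in X$, let $S_x$ be the set of states of $B$ extending evaluation at $x$. It is nonempty by Hahn–Banach. For $b\in B$ put
$$F_b=\{x\in X:\text{all states in }S_x\text{ agree on }b\}.$$
The element $b$ is *smooth* if $F_b$ has dense interior.

A point $x$ is *free* if $S_x$ consists of a single state $\psi_x$. Let $F$ be the set of free points. The *gray ideal* is
$$\Gamma=\{b\in B:\psi_x(b^*b)=0\text{ for all }x\in F\}.$$
Lemma 2 shows that it is an ideal. (It is also written $\bigcap_{x\in F}\overline{BJ_x}$, where $J_x=C_0(X\setminus\{x\})$. The two descriptions agree because a closed left ideal is the intersection of the left kernels of the states annihilating it [D, 2.9.5].)

The inclusion is *light* if $\Gamma=0$. It is *weak Cartan* if it is light and has a generating semigroup of smooth normalizers.

### Groupoids

Let $G$ be an étale groupoid, not necessarily Hausdorff, with locally compact Hausdorff unit space $X$. Let $P$ be the set of units with trivial isotropy. Following [EP], we call $G$ *topologically free* if $P$ is dense.

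Let $L$ be a Fell line bundle over $G$. For an open bisection $U$, write $C_c(U,L)$ for the continuous compactly supported sections on $U$, extended by zero. These spaces span the convolution $*$-algebra $\mathcal C_c(G,L)$. Its completion in the largest C\*-norm is $C^*(G,L)$. We use only the following basic features of this construction.

* The norm on each $C_c(U,L)$ is the supremum norm. The inclusion $C_0(X)\subseteq C^*(G,L)$ is regular, with generating semigroup $N_G=\bigcup_U C_c(U,L)$.
* For $x\in X$, the formula $\omega_x(f)=f(x)$ defines a state. It is the vector state of the cyclic vector $\delta_x$ in the regular representation $\pi_x$.
* If open bisections $U_i$ cover $G$, then the spaces $C_c(U_i,L)$ span $\mathcal C_c(G,L)$. This follows from a partition of unity inside each open bisection.

The *essential algebra* $C^*_{\rm ess}(G,L)$ is the quotient of $C^*(G,L)$ by its gray ideal.

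A generating semigroup $N$ has a *Weyl groupoid* $G_N$ and a *Weyl line bundle* $L_N$. We construct them in §5.

**Theorem (Exel–Pitts).**

**(a)** If $G$ is topologically free, then $C_0(X)$ embeds in $C^*_{\rm ess}(G,L)$ and this inclusion is weak Cartan. Moreover, $C^*_{\rm ess}(G,L)$ is the completion of $\mathcal C_c(G,L)$ in the smallest C\*-seminorm that equals the supremum norm on $C_c(X)$.

**(b)** Let $A\subseteq B$ be light, and let $N$ be any countable generating semigroup of smooth normalizers. Then $G_N$ is topologically free, and there is a $*$-isomorphism $C^*_{\rm ess}(G_N,L_N)\to B$ that is the identity on $C_0(X)$.

**(c)** The weak Cartan inclusions with $B$ separable are, up to isomorphism, exactly the inclusions in (a) with $G$ second countable.

Parts (b) and (c) contain the main theorem of [EP] and its corollary. These are 22.4 and 22.5 in the arXiv numbering, which we follow, and 3.9.4 and 3.9.5 in the book. Part (a) is [EP, 18.6 and 18.8].

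## 2. Previous work and what is new

The theorem extends the reconstruction theorems of Kumjian [K] and Renault [R]. The only proof of the full statement that I know is the original one, which is still the source cited in 2026 [BC, Theorem 8.6]. It has three substantial ingredients.

1. Topological freeness of $G_N$ is deduced from lightness. This uses a theory of local modules, localizing projections and operator-valued Fourier coefficients, including a convolution formula and Parseval's identity [EP, §§2, 3, 7, 10, 11, 22].
2. A homomorphism $C^*(G_N,L_N)\to B$ is built from a Fell bundle over an inverse semigroup and an integration theorem of Buss and Meyer ([EP, §§6, 21], [BM, Corollary 5.6]).
3. The free points of $C^*(G,L)$ are found by identifying its local algebras with twisted group C\*-algebras [EP, §§17, 29].

Later work treats parts or variants of this picture. Kwaśniewski and Meyer [KM1, KM2] study essential algebras and unique state extensions through aperiodicity and inverse semigroup crossed products. Bardadyn, Kwaśniewski and McKee [BKM] prove an integration theorem by induction. Taylor [T] proves a reconstruction theorem for maximal abelian $A$, which excludes weak Cartan inclusions such as $C(\mathbb T)\subseteq C[0,1]$. Pitts [P] embeds a larger class of inclusions into Cartan pairs, obtaining a groupoid model of an envelope of $B$.

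**The new contribution is a proof that needs none of the three ingredients.**

* The first is replaced by Lemma 1, which localizes the observation of Kadison and Singer that unique extension of pure states forces maximal commutativity ([KS]; see [E, Lemma 2.5]). It also shows that lightness is unnecessary for topological freeness of $G_N$.
* The second is bypassed by the graph argument of §6, a variant of the uniqueness of the GNS construction. It gives well-definedness, linearity and isometry at once.
* The third is unnecessary. We need only the easy fact that units with trivial isotropy are free.

The Weyl construction is that of [K, R, EP]. Lemma 2 adapts arguments from [EP, §11] so that they use only states. Both are proved here, and no result of [EP] is assumed. The proof of the Theorem occupies §§3–6. In §7 we also prove the second main result of [EP], on canonical states.

## 3. Normalizers and states

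We first recall Kumjian's partial homeomorphisms. Let $n$ be a normalizer. The approximate unit gives $n^*n,nn^*\in A$. Put $\operatorname{dom}n=\{x:(n^*n)(x)\ne0\}$.

For $a,a'\in A$ we have $(n^*an)(n^*a'n)=(n^*aa'n)(n^*n)$. So for $x\in\operatorname{dom}n$, the functional $a\mapsto(n^*an)(x)/(n^*n)(x)$ is multiplicative. It is nonzero on $nn^*$, so it is evaluation at a point $\beta_nx$, which depends continuously on $x$. Thus
$$(n^*an)(x)=a(\beta_nx)\,(n^*n)(x),\qquad (nn^*)(\beta_nx)=(n^*n)(x).\tag{1}$$
It follows that $\beta_{mn}=\beta_m\circ\beta_n$ as partial maps, that $\beta_a$ is the identity on its domain for $a\in A$, and hence that $\beta_{n^*}=\beta_n^{-1}$.

We need two more formulas. The first is
$$a\,n\,c=n\,(a\circ\beta_n)\,c\qquad(a\in A,\ c\in C_c(\operatorname{dom}n)).\tag{2}$$
To see it, write $c=n^*nd$ with $d\in C_c(\operatorname{dom}n)$, and apply (1) to $ann^*nd=n(n^*an)d$.

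For the second, let $V\supseteq\operatorname{dom}n$ be open and let $(c_i)\subseteq C_c(V)$ be an approximate unit of $C_0(V)$. Since $\|n-nc_i\|^2=\|(1-c_i)^2n^*n\|$, we have
$$nc_i\to n.\tag{3}$$

Now let $\psi\in S_x$. The Cauchy–Schwarz inequality gives
$$\psi(ab)=a(x)\psi(b)=\psi(ba)\qquad(a\in A,\ b\in B),$$
which we use without further comment. Writing $\operatorname{Fix}n$ for the set of fixed points of $\beta_n$, we obtain
$$\psi(n)=0\quad\text{if }x\notin\operatorname{Fix}n.\tag{4}$$
Indeed, if $x\notin\operatorname{dom}n$, then $|\psi(n)|^2\le\psi(n^*n)=0$. If $x\in\operatorname{dom}n$ and $\beta_nx\neq x$, apply $\psi$ to (2) with $a(x)=c(x)=1$ and $a(\beta_nx)=0$.

Define
$$T_n=\{x\in\operatorname{dom}n:\ nc\in A\text{ for some }c\in A\text{ with }c(x)\ne0\},\qquad Z_n=\operatorname{Fix}n\setminus T_n.$$
The set $T_n$ is open, so $Z_n$ is relatively closed in the open set $\operatorname{dom}n$. Hence $Z_n$ is nowhere dense if and only if it has empty interior.

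**Lemma 1.** *Let $n$ be a normalizer. Then $X\setminus Z_n\subseteq F_n$, and $n$ is smooth if and only if $Z_n$ is nowhere dense.*

*Proof.* Let $x\notin Z_n$ and $\psi\in S_x$. Either $x\notin\operatorname{Fix}n$ and $\psi(n)=0$, or $x\in T_n$ and $\psi(n)=(nc)(x)/c(x)$. So $x\in F_n$. In particular, $n$ is smooth if $Z_n$ is nowhere dense.

Suppose instead that $n$ is smooth and $Z_n$ has nonempty interior. Then there is a nonempty open set $W\subseteq Z_n\cap F_n$. Choose $0\ne c\in C_c(W)$. By (2), $nc$ commutes with $A$. For *every* $x\in X$, all states in $S_x$ agree on $nc$, because $\psi(nc)=\psi(n)c(x)$ and $c$ vanishes off $F_n$.

Let $h$ be the real or imaginary part of $nc$. The algebra $C=C^*(A,h)$ is abelian. A character $\chi$ of $C$ is nonzero on $A$, because $A$ contains an approximate unit. So $\chi$ restricts to evaluation at some $x$, and it extends to a state in $S_x$. Therefore $x$ determines $\chi(h)$, and hence determines $\chi$.

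Thus $A$ separates the characters of $C$ and vanishes at none of them. By Stone–Weierstrass, $A=C$. Hence $nc\in A$, so $W$ meets $T_n$. This contradicts $W\subseteq Z_n$. ∎

**Lemma 2.**

1. *$\Gamma$ is an ideal, and it contains every ideal $J$ with $J\cap A=0$.*
2. *If $F$ is dense, then $\Gamma\cap A=0$ and the inclusion $A\subseteq B/\Gamma$ is light. Smooth elements of $B$ remain smooth in $B/\Gamma$.*

*Proof.* 1. Clearly $\Gamma$ is a closed left ideal. By regularity, it is a right ideal provided that $\psi_x(n^*b^*bn)=0$ for all $b\in\Gamma$, $x\in F$ and normalizers $n$.

Put $t=(n^*n)(x)$. If $t=0$, use $n^*b^*bn\le\|b\|^2n^*n$. Otherwise let $y=\beta_nx$ and take any $\rho\in S_y$. By (1), the positive functional $t^{-1}\rho(n\,\cdot\,n^*)$ extends evaluation at $x$. It is a state, as $A$ contains an approximate unit, so it equals $\psi_x$. Hence
$$\psi_x(n^*dn)=t^{-1}\rho(nn^*\,d\,nn^*)=t\,\rho(d)\qquad(d\in B).$$
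This determines $\rho$, so $y\in F$. Taking $d=b^*b$ now gives zero, as required.

If $J\cap A=0$, then $A$ embeds in $B/J$. For $x\in F$, extend evaluation at $x$ to a state of $B/J$. Its pullback to $B$ must be $\psi_x$. Thus every $\psi_x$ annihilates $J$, and $J\subseteq\Gamma$.

2. An element of $\Gamma\cap A$ vanishes on $F$, so it is zero. The quotient inclusion is regular. States of $B/\Gamma$ extending evaluation at $x$ pull back injectively into $S_x$. Hence smooth elements remain smooth, and each $x\in F$ remains free, with its state induced by $\psi_x$. So if $b+\Gamma$ lies in the gray ideal of $B/\Gamma$, then $b\in\Gamma$. ∎

## 4. Proof of (a)

We work in $C^*(G,L)$. Let $f\in C_c(U,L)$. For $\gamma\in U$ we have
$$(f^*af)(s(\gamma))=a(r(\gamma))\,|f(\gamma)|^2.$$
So $\beta_f$ is the map $s(\gamma)\mapsto r(\gamma)$, defined where $f(\gamma)\ne0$.

If $x\in P\cap\operatorname{Fix}f$, then the arrow of $U$ with source $x$ is $x$ itself. Since $fc\in C_c(X)$ for all $c\in C_c(U\cap X)$, it follows that $x\in T_f$. Thus $Z_f$ is disjoint from the dense set $P$.

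By Lemma 1, every $f\in N_G$ is smooth and satisfies $P\subseteq F_f$. As $N_G$ spans a dense subspace,
$$P\subseteq F,\qquad\psi_x=\omega_x\quad(x\in P).\tag{5}$$
Lemma 2(2) now shows that $C_0(X)$ embeds in $C^*_{\rm ess}(G,L)$ and that this inclusion is weak Cartan.

The C\*-seminorms on $\mathcal C_c(G,L)$ that equal the supremum norm on $C_c(X)$ are the quotient seminorms of the ideals $J\subseteq C^*(G,L)$ with $J\cap C_0(X)=0$. By Lemma 2, the gray ideal is the largest such ideal, so it gives the smallest such seminorm. ∎

## 5. The Weyl groupoid and line bundle

In this section $N$ is any generating semigroup.

### Germs

Let $n,m\in N$, $x\in\operatorname{dom}n\cap\operatorname{dom}m$ and $t\in\mathbb C\setminus\{0\}$. Write "$n\equiv tm$ at $x$" if
$$na=ma'\quad\text{for some }a,a'\in A\text{ with }a'(x)=t\,a(x)\ne0.$$
Since $A$ is abelian, such relations can be reversed and composed, with the scalars inverted and multiplied respectively.

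The scalar $t$ is unique. Indeed, if also $nc=mc'$, then $m(a'c-c'a)=0$, so $(a'c-c'a)(x)=0$. The relation persists near $x$, with the continuous scalar $a'/a$.

If $n\equiv tm$ at $x$, then $\beta_nx=\beta_mx$ and $(n^*n)(x)=|t|^2(m^*m)(x)$. Moreover, for $k\in N$:

* $kn\equiv t\,km$ at $x$, if $\beta_nx\in\operatorname{dom}k$;
* $nk\equiv t\,mk$ at $z$, if $\beta_kz=x$;
* $n^*\equiv\bar t\,m^*$ at $\beta_nx$.

The first is immediate. The other two follow from (2), which gives
$$nk\,(a\circ\beta_k)\,c=nakc=ma'kc=mk\,(a'\circ\beta_k)\,c,$$
$$n^*(\bar a\circ\beta_{n^*})\,c=(na)^*c=(ma')^*c=m^*(\overline{a'}\circ\beta_{m^*})\,c.$$
Here $c$ has small compact support and equals $1$ at $z$ or at $\beta_nx$, respectively.

### Construction

The groupoid $G_N$ consists of classes $[n,x]$, and the bundle $L_N$ consists of classes $[\lambda,n,x]$, where $n\in N$, $x\in\operatorname{dom}n$ and $\lambda\in\mathbb C$. The identifications are
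$$[n,x]=[m,x],\qquad[\lambda,n,x]=[t\lambda,m,x]\qquad\text{when }n\equiv tm\text{ at }x.$$
These are the definitions of [EP, §20]. The observations above show that each fibre of $L_N$ is a complex line and that the following are well defined:
$$s[n,x]=x,\qquad r[n,x]=\beta_nx,\qquad\big|[\lambda,n,x]\big|=|\lambda|\,(n^*n)(x)^{1/2},$$
$$[\lambda,n,\beta_mx]\,[\mu,m,x]=[\lambda\mu,nm,x],\qquad[\lambda,n,x]^*=[\bar\lambda,n^*,\beta_nx].$$
Dropping the scalars gives the product and inverse in $G_N$.

Every $x$ lies in some $\operatorname{dom}n$, since otherwise (4) would make a state in $S_x$ vanish on $NA$. So there is $e\in N\cap A$ with $e(x)\ne0$, for example $e=n^*n$. For such $e$, the class $[e,x]$ is an identity arrow, because $ke\equiv e(x)k$ at $x$ whenever $x\in\operatorname{dom}k$. Taking adjoints gives the identity law on the other side.

The equation $ee'=e'e$ shows that the identifications $[e,x]=x$ and $[\lambda,e,x]=\lambda e(x)$ do not depend on $e$. Thus $G_N$ is a groupoid with unit space $X$, and $L_N|_X=X\times\mathbb C$.

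The charts $x\mapsto[n,x]$ and $(\lambda,x)\mapsto[\lambda,n,x]$ have open overlaps and continuous transition maps. They define the topologies, and each $\Omega_n=\{[n,x]:x\in\operatorname{dom}n\}$ is an open bisection. All the displayed operations are continuous in these charts. The algebraic identities are inherited from $N$, formula (1) gives $|\xi\eta|=|\xi||\eta|$, and $\xi^*\xi=|\xi|^2$ by definition. So $G_N$ is étale and $L_N$ is a Fell line bundle.

### Isotropy

The germ $[n,x]$ is a unit exactly when $x\in T_n$. One direction is immediate from $na=ea'\in A$. Conversely, suppose $nc=d\in A$ with $c(x)\ne0$. Then $d(x)\ne0$ since $|d|^2=n^*n|c|^2$, and $n(ce)=ed$ gives $[n,x]=[e,x]$.

Consequently the set $P$ of units with trivial isotropy satisfies
$$X\setminus P=\bigcup_{n\in N}Z_n.\tag{6}$$

### Sections

Let $M$ be the semigroup generated by $N\cup A$. The germ relation does not depend on the ambient semigroup, so $(G_N,L_N)$ is an open twisted subgroupoid of $(G_M,L_M)$. Every germ of $M$ is a product of germs of $N$ and germs of $A$, and the latter are units. The two twisted groupoids therefore coincide. Call them $(G,L)$.

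For $m\in M$, define a section $\hat m$ by $\hat m([m,x])=[1,m,x]$ on $\Omega_m$, and by zero elsewhere. Convolution makes sense for any sections supported on bisections, and the definitions give
$$\widehat{mk}=\hat m\,\hat k,\qquad\widehat{m^*}=\hat m^*,\qquad\hat a=a\quad(a\in A).\tag{7}$$

The elements of $C_c(\Omega_n,L)$ are exactly the sections $\hat nc=\widehat{nc}$ with $c\in C_c(\operatorname{dom}n)$. As $n$ ranges over $N$, these span $\mathcal C_c(G,L)$. By (3), the corresponding elements $nc$ span a dense subspace of $B$. Hence
$$M_c=\{m\in M:\hat m\in\mathcal C_c(G,L)\}$$
is a $*$-semigroup containing $C_c(X)$, its span is dense in $B$, and its sections span $\mathcal C_c(G,L)$.

Finally, for $\psi\in S_x$ and $m\in M$,
$$\hat m(x)=\begin{cases}\psi(m)&\text{if }x\in T_m,\\0&\text{if }x\notin T_m.\end{cases}\tag{8}$$
In the first case, choose $c\in A$ with $c(x)=1$ and $mc\in A$. Then $\hat m(x)=\widehat{mc}(x)=(mc)(x)=\psi(m)$. In the second case, the unit $x$ does not lie in $\Omega_m$.

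## 6. Proof of (b) and (c)

**Topological freeness.** By (6), Lemma 1 and Baire's theorem, a countable generating semigroup $N$ consists of smooth normalizers *if and only if* $G_N$ is topologically free. This holds for every regular inclusion, light or not.

**The isomorphism.** Assume the hypotheses of (b), and put $E=C^*_{\rm ess}(G,L)$. By (a), the inclusion $A\subseteq E$ is light. By (5), the states $\omega_x$ with $x\in P$ descend to $E$. Writing $\hat m$ also for its image in $E$, define
$$D=\overline{\operatorname{span}}\,\{(\hat m,m):m\in M_c\}\subseteq E\oplus B.$$
By (7), $D$ is a C\*-algebra. The coordinate projections $p_E\colon D\to E$ and $p_B\colon D\to B$ are $*$-homomorphisms with dense range, so they are onto.

Let $x\in P$, $\psi\in S_x$ and $m\in M_c$. By (6) applied to $M$, either $x\in T_m$ or $x\notin\operatorname{Fix}m$. In both cases (4) and (8) give $\hat m(x)=\psi(m)$. By linearity and continuity,
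$$\omega_x(f)=\psi(b)\qquad\text{for all }(f,b)\in D.$$
So if $a\in A$ and either $(a,0)$ or $(0,a)$ lies in $D$, then $a$ vanishes on the dense set $P$, and $a=0$.

In other words, the ideals $p_E(\ker p_B)\subseteq E$ and $p_B(\ker p_E)\subseteq B$ both meet $A$ trivially. Both inclusions are light, so both ideals are zero by Lemma 2(1). Hence $p_E$ and $p_B$ are injective.

Thus $D$ is the graph of the $*$-isomorphism $p_B\circ p_E^{-1}\colon E\to B$, which sends $\hat m$ to $m$. It is the identity on $C_c(X)$, and hence on $C_0(X)$. This proves (b).

**Separability.** Let $A\subseteq B$ be weak Cartan with $B$ separable. Take a countable dense subset of a generating semigroup of smooth normalizers. The $*$-semigroup $N$ it generates satisfies the hypotheses of (b). The groupoid $G_N$ is second countable, because $X$ is second countable and countably many charts $\Omega_n$ cover $G_N$.

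Conversely, if $G$ is second countable, cover it by countably many open bisections $U_i$ on which $L$ is trivial. The spaces $C_c(U_i,L)$ are separable in the supremum norm and span $\mathcal C_c(G,L)$. So $C^*_{\rm ess}(G,L)$ is separable. Together with (a) and (b), this proves (c). ∎

## 7. Complement: canonical states

This section is not needed for the Theorem. It shows that the same setup gives the second main result of Exel and Pitts [EP, 24.6 and 24.7].

A state $\psi\in S_x$ is *$N$-canonical* if $\psi(n)=0$ for every $n\in N$ with $x\notin T_n$. An *exotic completion* of $\mathcal C_c(G,L)$ is its completion in a C\*-norm dominating the reduced norm $\sup_x\|\pi_x(\cdot)\|$.

**Proposition (Exel–Pitts).** *Let $N$ be generating, and suppose that every $S_x$ contains an $N$-canonical state. Then $B$ is isomorphic to an exotic completion of $\mathcal C_c(G_N,L_N)$, by a map that is the identity on $A$. If the inclusion is light, this completion is the reduced one. Conversely, every exotic completion has an $N_G$-canonical state at every unit.*

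*Proof.* We first show that, for $m_1,\dots,m_k\in M$ and nonzero scalars $\lambda_1,\dots,\lambda_k$,
$$\sum_l\lambda_l\hat m_l=0\quad\Longrightarrow\quad b:=\sum_l\lambda_lm_l=0.$$
This is a special case of the integration theorems of [BM, BKM]. As in [BKM], we use induction on $k$. The case $k=0$ is trivial.

Let $x\in\operatorname{dom}m_i$. Since $\hat m_i$ is nonzero at $[m_i,x]$, so is some $\hat m_j$ with $j\ne i$. Then $[m_i,x]=[m_j,x]$, so $m_ia=m_ja'$ for some $a,a'\in A$ with $a(x)\ne0$. Therefore
$$ba=m_j(\lambda_ia'+\lambda_ja)+\sum_{l\ne i,j}\lambda_lm_la$$
is a combination of $k-1$ elements of $M$. By (7), the corresponding section is $(\sum_l\lambda_l\hat m_l)a=0$. So $ba=0$ by induction.

Consequently the ideal $\{a\in A:ba=0\}$ of $A$ contains $C_0(V)$, where $V=\bigcup_i\operatorname{dom}m_i$. Now (3) gives $b=0$.

It follows that $\hat m\mapsto m$, for $m\in M_c$, extends to a $*$-homomorphism on $\mathcal C_c(G,L)$. This extends in turn to a surjection $\Phi\colon C^*(G,L)\to B$ that is the identity on $A$.

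If $\psi\in S_x$ is canonical, then (8) gives $\psi(nc)=\widehat{nc}(x)$ for $n\in N$ and $c\in A$. Hence $\psi\circ\Phi=\omega_x$. So $\omega_x$ annihilates the ideal $\ker\Phi$, and therefore so does its GNS representation $\pi_x$. Thus $\|\Phi(\cdot)\|$ dominates the reduced norm.

Suppose the inclusion is light and $f\in\bigcap_x\ker\pi_x$. At each free point $x$ of $A\subseteq B$, the canonical state is $\psi_x$, so
$$\psi_x(\Phi(f)^*\Phi(f))=\omega_x(f^*f)=0.$$
Hence $\Phi(f)=0$, and $B$ is the reduced completion.

For the converse, $\omega_x$ is a state on every exotic completion. If $f\in C_c(U,L)$ and $f(x)\ne0$, then $x\in U\cap X$, so $x\in T_f$ as in §4. Thus $\omega_x$ is $N_G$-canonical. ∎
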